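\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbbm{k}}
\newcommand{\bunit}{\mathbbm{1}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\tA}{\otimes^{\mathbb{L}}_{A}}
\newcommand{\lra}{\longrightarrow}

\title{Generic homological stability without $E_k$-cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
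\subjclass[2020]{20J05, 55P48, 57T30}
\keywords{Homological stability, $E_k$-algebras, bar construction, splitting complexes}

\begin{document}

\begin{abstract}
We give a short proof of the generic homological stability theorem of Galatius, Kupers, and Randal-Williams, for braided monoidal groupoids and for $E_k$-algebras, with their ranges of slope $1/2$ and $2/3$ and over any commutative ring. Both ranges come from a single induction on modules over a differential graded algebra, which uses commutativity only at the level of homology. No $E_k$-cells or homology operations are needed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we take an \emph{associative} approach to homological stability for groups $G_n$ equipped with products $G_n \times G_m \to G_{n+m}$. Their chains form a differential graded algebra $A = \bigoplus_n C_*(G_n;\bk)$, stabilisation is multiplication by an element $\sigma$, and stability is a vanishing range for the homology of the mapping cone $A/\sigma$.

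Galatius, Kupers, and Randal-Williams \cite{GKRW} use instead the $E_2$-structure which is present when the products are braided. Theirs is a work of foundations, and the general theorem to which those foundations lead is the \emph{generic homological stability theorem}. They state it for groupoids as Theorem 18.1 and for $E_k$-algebras as Theorem 18.3. We prove both statements in full, as Theorems \ref{thm:groupoid} and \ref{thm:ek}, taking only definitions from \cite{GKRW}. We do not reprove the foundations themselves, which have other uses such as secondary stability.

\subsection{Generic homological stability}
Write $H_{n,d}$ for homology in rank $n$ and degree $d$. The hypotheses of the theorem give $H_{*,0}(A)=\bk[\sigma]$, and include a connectivity estimate, on splitting complexes or on $E_k$-homology, which implies
\begin{equation}\label{eq:sce}
H_{n,d}(\bk \tA \bk)=0 \quad \text{for } d<n.
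\end{equation}
The conclusion is that $H_{n,d}(A/\sigma)$ vanishes for $d<\tfrac12 n$, and for $d<\tfrac23 n$ if the stabilisation map $H_{1,1}(A) \to H_{2,1}(A)$ is onto.

The proof in \cite{GKRW} passes from splitting complexes to $E_2$-homology by iterated bar constructions, builds a small CW approximation using a Hurewicz theorem, reduces to free algebras over prime fields, and then inspects F.~Cohen's basis for their homology \cite{CLM}. Slope $\tfrac23$ takes a second cell structure and two more spectral sequences. Another route to slope $\tfrac12$, due to Randal-Williams \cite{RWcells}, goes through complexes of destabilisations, Damiolini's theorem on arc complexes, and stability for braid groups. Hepworth \cite[Theorem A]{Hepworth} obtained slope $\tfrac12$ for groups directly from splitting posets, with field coefficients, assuming commutativity only up to conjugation.

\subsection{The ring of components}
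Our argument concerns the fibre $I$ of the map $A \to \bk[\sigma]$ to the ring of components. As $\bk[\sigma]/\sigma \simeq \bk$, in positive degrees $A/\sigma$ has the homology of $(A/\sigma) \tA I$. Apart from its bottom class, $A/\sigma$ is therefore assembled from shifted copies of itself, the shifts being governed by the homology of $\bk \tA I$. We deduce from \eqref{eq:sce} that this homology lies in bidegrees with $d \geq \max(1,n-1)$. The least slope $d/n$ in this region is $\tfrac12$, attained only at $(2,1)$, and the next is $\tfrac23$. The group in bidegree $(2,1)$ is exactly the cokernel of $H_{1,1}(A) \to H_{2,1}(A)$, so both ranges follow by induction on $d$.

The idea of controlling stability through the ring of components is due to Ellenberg--Venkatesh--Westerland \cite{EVW}. It was recast using derived tensor products by Randal-Williams \cite{RWhurwitz}, and developed further by Landesman--Levy \cite[\S 3.1]{LL}. The closest earlier argument is that of Randal-Williams in \cite[\S 2]{RWdedekind}, which allows more general rings of components and proves the range $d<\tfrac{n-1}{3}$, or $d<\tfrac{n-1}{2}$ under a further hypothesis. Our Lemma \ref{lem:components} is the analogue of Lemma 2.4 there and starts from the same cofibre sequence, and our induction, like the one in \S 2.4 there, compares $A/\sigma$ with $H_{*,0}(A)/\sigma$. That paper uses the $E_2$-structure for the first step, and the CW approximation theorem of \cite{GKRW} for the second. What we add is that one elementary estimate, Lemma \ref{lem:estimate}, does both jobs as soon as $\sigma$ is central in homology, and that it gives the exact ranges above, including the one of slope $\tfrac23$.

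\subsection{Computing the bar construction}
It remains to verify \eqref{eq:sce}. For groupoids this is a comparison of two chain complexes, a linear form of \cite[Proposition 17.4]{GKRW}; see also \cite{Hepworth}. For $E_k$-algebras such an implication is obtained in \cite[Theorem 14.6]{GKRW} from CW approximation and iterated bar constructions. We prove it directly, using the filtration by arity studied in \cite{HH,KP} and \cite[\S 5.4]{GKRW}. The only geometric input is that the configurations of $r$ points in $\bR^k$ which share their first coordinate have codimension $r-1$.

\subsection{Guide for the reader}
Section \ref{sec:assoc} contains the entire stability argument. Sections \ref{sec:groupoids} and \ref{sec:ek} check its hypotheses, and are independent of each other except for Section \ref{sec:bar}. We assume familiarity with derived tensor products and with the theorems of Eilenberg--Zilber, Mayer--Vietoris, and Thom.

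\section{Homological stability for associative algebras}\label{sec:assoc}

In this section we prove the stability theorem from which the other two will follow. Throughout the paper $\bk$ is a commutative ring.

\subsection{Algebras and modules}
Chain complexes of $\bk$-modules will carry an extra $\bZ$-grading, the \emph{rank}, which is additive under tensor products. An \emph{algebra} is a unital differential graded $\bk$-algebra $A$ concentrated in non-negative ranks and degrees. Its \emph{modules} are differential graded and concentrated in non-negative degrees, but may have negative ranks. The truncations $\tau_{\geq j}M$ of a module are submodules, and $\tau_{\geq j}M/\tau_{\geq j+1}M$ is quasi-isomorphic to $H_{*,j}(M)$, placed in degree $j$, with $A$ acting through $H_{*,0}(A)$.

The derived tensor product $M \tA L$ is associative, and in each variable it preserves cofibre sequences, sums, and filtered colimits (see e.g.\ \cite[Part III]{KM}). It is also right exact: if $M$ and $L$ have no homology below degrees $a$ and $b$ respectively, then $M \tA L$ has none below degree $a+b$, and
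\begin{equation}\label{eq:bottom}
H_{*,a+b}(M \tA L) \cong H_{*,a}(M) \otimes_{H_{*,0}(A)} H_{*,b}(L).
\end{equation}

Suppose from now on that $H_{*,0}(A)=\bk[\sigma]$ with $\sigma$ of rank $1$, and also write $\sigma$ for a representing cycle. Then $\bk[\sigma]$, $\bk[\sigma^{\pm1}]$, and $\bk=\bk[\sigma]/(\sigma)$ are $A$-bimodules. For a left module $L$, let $L/\sigma$ be the mapping cone of the chain map $\sigma \cdot - \colon L \to L$, with the rank of the source raised by $1$. The complex $A/\sigma$ is a right module, and
\[(A/\sigma) \tA L \simeq L/\sigma.\]

\begin{theorem}\label{thm:assoc}
Let $A$ be an algebra such that
\begin{enumerate}[(i)]
\item $H_{*,0}(A)=\bk[\sigma]$ with $\sigma$ of rank $1$,
\item $H_{n,d}(\bk \tA \bk)=0$ for $d<n$, and
\item $\sigma$ is central in the ring $H_{*,*}(A)$.
\end{enumerate}
Then $H_{n,d}(A/\sigma)=0$ for $2d<n$.

If moreover $\sigma \cdot - \colon H_{1,1}(A) \to H_{2,1}(A)$ is onto, then $H_{n,d}(A/\sigma)=0$ for $3d<2n$, and $H_{2,2}(\bk \tA \bk)=0$.
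\end{theorem}

We prove this in Section \ref{sec:proof}, after three lemmas.

\subsection{Connectivity of tensor products}
Call a right module $M$ \emph{torsion} if every element of $H_{*,*}(M)$ is annihilated by a power of $\sigma$. Estimates like the following are usually proved by filtering $M$ by rank, as in \cite[Remark 19.3]{GKRW}. The torsion hypothesis lets us treat modules $L$ whose ranks are unbounded below.

\begin{lemma}\label{lem:estimate}
Let $M$ be a torsion right module and $L$ be a left module. If $H_{n,d}(M \tA L) \neq 0$, then there are bidegrees with $n'+n''=n$ and $d'+d'' \leq d$ such that
\[H_{n',d'}(M) \neq 0 \quad\text{and}\quad H_{n'',d''}(\bk \tA L) \neq 0.\]
\end{lemma}

\begin{proof}
Write $h(-)=H_{n,d}(- \tA L)$. By right exactness $h(\tau_{\geq d+1}M)=0$, so by the long exact sequences $h$ is non-zero on one of the layers $H_{*,d'}(M)$ with $0 \leq d' \leq d$. This layer is the increasing union of the kernels of the powers of $\sigma$, so $h$ is non-zero on the quotient of one of these kernels by the previous one. On this quotient $A$ acts through $\bk$, so as a module it is the sum of its components of fixed rank. Thus $h(W) \neq 0$ for a subquotient $W$ of some $H_{n',d'}(M)$, placed in bidegree $(n',d')$, on which $A$ acts through $\bk$. As
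\[W \tA L \simeq W \otimes^{\mathbb{L}}_{\bk} (\bk \tA L),\]
the part of $\bk \tA L$ of rank $n-n'$ must have homology in some degree $d'' \leq d-d'$.
\end{proof}

\subsection{The ring of components}
For the rest of this section $A$ satisfies (i)--(iii). The next lemma is the only place where (iii) is used.

\begin{lemma}\label{lem:local}
The right module $A/\sigma$ is torsion, and $\bk \tA \bk[\sigma^{\pm1}] \simeq 0$.
\end{lemma}

\begin{proof}
The right $\bk[\sigma]$-module $H_{*,*}(A/\sigma)$ is an extension whose two ends are the cokernel and the kernel of $\sigma \cdot -$ on $H_{*,*}(A)$. By (iii), right multiplication by $\sigma$ is zero on both ends, so $\sigma^2$ annihilates $H_{*,*}(A/\sigma)$.

There is thus a cofibre sequence $J \to A/\sigma \to \bk$ of right modules in which $J=\tau_{\geq1}(A/\sigma)$ is torsion. For $L=\bk[\sigma^{\pm1}]$ we have $L/\sigma \simeq 0$, and hence
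\[H_{n,d}(\bk \tA L) \cong H_{n,d-1}(J \tA L).\]
If this group is non-zero, then by Lemma \ref{lem:estimate} the complex $\bk \tA L$ also has homology in a degree less than $d$. As it has none in negative degrees, it has none at all.
\end{proof}

\begin{lemma}\label{lem:components}
The complex $Q=\bk \tA \bk[\sigma]$ has $H_{n,d}(Q)=0$ for $d<n$.
\end{lemma}

\begin{proof}
Right multiplication by $\sigma$ on $\bk[\sigma]$ is an injective map of left $A$-modules with cokernel $\bk$, so there are exact sequences
\begin{equation}\label{eq:les}
H_{n+1,d+1}(Q) \lra H_{n+1,d+1}(\bk \tA \bk) \lra H_{n,d}(Q) \overset{\sigma}\lra H_{n+1,d}(Q).
\end{equation}
If $d<n$, then by (ii) all maps in the sequence
\[H_{n,d}(Q) \overset{\sigma}\lra H_{n+1,d}(Q) \overset{\sigma}\lra H_{n+2,d}(Q) \overset{\sigma}\lra \cdots\]
are injective. Its colimit is $H_{n,d}(\bk \tA \bk[\sigma^{\pm1}])$, which is zero by Lemma \ref{lem:local}.
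\end{proof}

\subsection{Proof of Theorem \ref{thm:assoc}}\label{sec:proof}
Consider the cofibre sequence of left modules
\begin{equation}\label{eq:I}
I \lra A \lra \bk[\sigma], \qquad I=\tau_{\geq1}A,
\end{equation}
and put $P=\bk \tA I$. By \eqref{eq:bottom} we have
\[H_{*,0}(P)=0 \quad\text{and}\quad H_{2,1}(P) \cong H_{2,1}(A)/\sigma H_{1,1}(A).\]
Applying $\bk \tA -$ to \eqref{eq:I} gives a cofibre sequence $P \to \bk \to Q$, so that $H_{n,d}(P) \cong H_{n,d+1}(Q)$ for $d \geq 0$. By Lemma \ref{lem:components}, $H_{n,d}(P)$ can therefore be non-zero only if $d \geq \max(1,n-1)$. All such bidegrees other than $(2,1)$ have $d \geq \tfrac23 n$. Setting $\lambda=\tfrac23$ if $H_{2,1}(A)=\sigma H_{1,1}(A)$, and $\lambda=\tfrac12$ otherwise, we conclude that
\begin{equation}\label{eq:P}
H_{n,d}(P) \neq 0 \quad\Longrightarrow\quad d \geq 1 \text{ and } d \geq \lambda n.
\end{equation}

We show by induction on $d$ that $H_{n,d}(A/\sigma) \neq 0$ implies $d \geq \lambda n$. This holds for $d=0$, as $H_{*,0}(A/\sigma)=\bk$ lies in rank $0$. Let $d \geq 1$. Applying $(A/\sigma) \tA -$ to \eqref{eq:I} gives a cofibre sequence
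\[(A/\sigma) \tA I \lra A/\sigma \lra \bk[\sigma]/\sigma \simeq \bk,\]
so $H_{n,d}((A/\sigma) \tA I) \neq 0$. As $A/\sigma$ is torsion, Lemma \ref{lem:estimate} provides bidegrees with $n'+n''=n$ and $d'+d'' \leq d$ such that $H_{n',d'}(A/\sigma) \neq 0$ and $H_{n'',d''}(P) \neq 0$. By \eqref{eq:P} we have $d'' \geq 1$, so the inductive hypothesis applies to $(n',d')$, and
\[d \geq d'+d'' \geq \lambda n'+\lambda n''=\lambda n.\]

Finally, if $\lambda=\tfrac23$ then $H_{2,2}(Q) \cong H_{2,1}(P)=0$ and $H_{1,1}(Q) \cong H_{1,0}(P)=0$, so $H_{2,2}(\bk \tA \bk)=0$ by \eqref{eq:les}. \qed

\begin{remark}
Hypothesis (iii) served only to show that $A/\sigma$ is torsion, which is also true if $A$ has homological stability in any range at all. Under (i) and (ii), any stability thus improves to stability of slope $\tfrac12$. (For an improvement principle for Hurwitz spaces, proved differently, see \cite{Ma}.) Some such hypothesis is needed: the tensor algebra on $\sigma$ and a class $x$ of bidegree $(1,1)$ satisfies (i) and (ii), but $x\sigma^{n-1}$ is non-zero in $H_{n,1}(A/\sigma)$ for all $n \geq 1$.
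\end{remark}

\section{Algebras from monoidal groupoids}\label{sec:groupoids}

In this section we deduce the stability theorem for groupoids. We first fix a model for $\bk \tA \bk$, which will be used again in Section \ref{sec:ek}.

\subsection{The bar construction}\label{sec:bar}
Write $N$ for the normalised chains of a simplicial $\bk$-module, and $C_*$ for the normalised $\bk$-chains of a space or of the nerve of a groupoid. Let $\Lambda$ be a non-unital associative algebra in $\bN$-graded simplicial $\bk$-modules which is degreewise projective. The shuffle product makes $A=N(\bk \oplus \Lambda)$ into an augmented algebra. Let $B(\Lambda)$ be the total complex of
\[N(\Lambda) \longleftarrow N(\Lambda^{\otimes 2}) \longleftarrow N(\Lambda^{\otimes 3}) \longleftarrow \cdots,\]
where $N(\Lambda^{\otimes p})$ lies in column $p$, the horizontal differential is $\sum_{i=1}^{p-1}(-1)^i d_i$, and $d_i$ multiplies the $i$th factor with the next. The reduced bar complex of $A$ has columns $(N\Lambda)^{\otimes p}$ for $p \geq 0$. The shuffle maps $(N\Lambda)^{\otimes p} \to N(\Lambda^{\otimes p})$ are quasi-isomorphisms and commute with the $d_i$, so
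\begin{equation}\label{eq:bar}
\bk \tA \bk \simeq \bk \oplus B(\Lambda).
\end{equation}
When $H_{*,0}(A)=\bk[\sigma]$ the algebra $A$ has only one augmentation, so this is the complex appearing in Theorem \ref{thm:assoc}.

\subsection{Splitting complexes}
Let $(\sfG,\oplus,\bunit)$ be a monoidal groupoid with a monoidal functor $r \colon \sfG \to \bN$, the rank. Write $G_x$ for the automorphism group of $x$, and $\sfG_{>0}$ for the full subgroupoid of objects of positive rank. As in \cite[\S 18]{GKRW}, we assume that all objects of rank $0$ are isomorphic to $\bunit$, that $G_\bunit$ is trivial, and that the maps $G_x \times G_y \to G_{x \oplus y}$ are injective.

\begin{definition}
For $x \in \sfG_{>0}$ and $p \geq 1$, the set of \emph{$p$-fold splittings} of $x$ is
\[T_p(x)=\operatorname*{colim}_{(x_1,\ldots,x_p) \in \sfG_{>0}^p} \sfG(x_1 \oplus \cdots \oplus x_p,x).\]
For $0<i<p$ let $d_i \colon T_p(x) \to T_{p-1}(x)$ merge $x_i$ with $x_{i+1}$. The groups $\bZ[T_p(x)]$ form a chain complex with differential $\sum_{i=1}^{p-1}(-1)^i d_i$. We say that $\sfG$ satisfies the \emph{standard connectivity estimate} if for every $x$ the homology of $\bZ[T_*(x)]$ lies in degree $r(x)$.
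\end{definition}

This is \cite[Definition 17.6]{GKRW}, since $\bZ[T_*(x)]$ is the reduced chain complex of the pointed semi-simplicial set denoted $T^{E_1}_\bullet(x)$ there.

\begin{theorem}[{\cite[Theorem 18.1]{GKRW}}]\label{thm:groupoid}
Let $\sfG$ be as above. Assume that it is braided, satisfies the standard connectivity estimate, and has exactly one isomorphism class of objects of rank $1$, represented by $\sigma$. Then each object of rank $n$ is isomorphic to $\sigma^n$, and for every commutative ring $\bk$ we have
\[H_d(G_{\sigma^n},G_{\sigma^{n-1}};\bk)=0 \quad\text{for } 2d \leq n-1.\]
If stabilisation $H_1(G_\sigma;\bk) \to H_1(G_{\sigma^2};\bk)$ is onto, then these groups vanish for $3d \leq 2n-1$.
\end{theorem}

\begin{proof}
The statement is invariant under monoidal equivalence, so we may take $\sfG$ to be small and strict. Let $\Lambda$ be the free simplicial $\bk$-module on the nerve of $\sfG_{>0}$, with product $\oplus$, and let $A=N(\bk \oplus \Lambda)$. We check the hypotheses of Theorem \ref{thm:assoc}.

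For (i), suppose that an object $x$ of rank at least $2$ were not isomorphic to a sum of two objects of positive rank. Then $T_1(x)$ would be a point and all other $T_p(x)$ empty, giving homology in degree $1<r(x)$. By induction on rank, every $x$ is therefore isomorphic to $\sigma^{r(x)}$. It follows that $H_{*,0}(A)=\bk[\sigma]$ and that
\[H_{n,d}(A/\sigma) \cong H_d(G_{\sigma^n},G_{\sigma^{n-1}};\bk).\]

For (iii), the braiding is a natural isomorphism between the functors $\sigma \oplus -$ and $- \oplus \sigma$, so they agree on homology.

For (ii), let $\sfT_p$ be the groupoid of pairs $(x,t)$ with $x \in \sfG_{>0}$ and $t \in T_p(x)$, in which a morphism $(x,t) \to (x',t')$ is a morphism $x \to x'$ taking $t$ to $t'$. The functor
\[\sfG_{>0}^p \lra \sfT_p, \qquad (x_1,\ldots,x_p) \longmapsto (x_1 \oplus \cdots \oplus x_p,[\mathrm{id}])\]
is essentially surjective and full by the definition of $T_p$ as a colimit over a groupoid, and is faithful by the injectivity assumption. These equivalences commute with the $d_i$. The $p$th column of $B(\Lambda)$ is $C_*(\sfG_{>0}^p)$, while $C_*(\sfT_p)$ is the complex of chains on $\sfG_{>0}$ with coefficients in the functor $\bk[T_p(-)]$. Hence $H_{n,d}(B(\Lambda))$ is zero for $n=0$, and for $n \geq 1$ it is the hyperhomology group
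\[\mathbb{H}_d(G_{\sigma^n};\bk[T_*(\sigma^n)]).\]
By the standard connectivity estimate and universal coefficients, the coefficient complex has no homology below degree $n$. This group thus vanishes for $d<n$, and (ii) follows from \eqref{eq:bar}. Theorem \ref{thm:assoc} now gives both ranges.
\end{proof}

\begin{remark}
The proof shows that the braiding may be replaced by any natural isomorphism $\sigma \oplus - \cong - \oplus \sigma$, subject to no coherence conditions.
\end{remark}

\section{$E_k$-algebras}\label{sec:ek}

In this section we deduce the stability theorem for $E_k$-algebras in $\bN$-graded simplicial $\bk$-modules, where $2 \leq k \leq \infty$. For a space $X$ and such a module $W$, we write $X \otimes W$ for $\bk[\mathrm{Sing}\,X] \otimes W$.

\subsection{$E_k$-homology}
Let $\cC$ be the little $k$-cubes operad, with $\cC(0)=\varnothing$. A non-unital $E_k$-algebra $\gR$ is an algebra over the monad
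\[E(W)=\bigoplus_{r \geq 1} \cC(r) \otimes_{\fS_r} W^{\otimes r}.\]
Let $\mu_{s,t} \in \cC(2)$ cut the cube along its first coordinate in the ratio $s:t$. The Moore product $(s,a)(t,b)=(s+t,\mu_{s,t}(a,b))$ makes $\gR'=(0,\infty) \otimes \gR$ strictly associative, and $\overline{\gR}=\bk \oplus \gR'$ is the unital algebra of \cite[\S 12.2.1]{GKRW}. As before, $\overline{\gR}/\sigma$ denotes the cone of left multiplication by $\sigma$.

The \emph{$E_k$-homology} $H^{E_k}_{*,*}(\gR)$ is the homology of the derived indecomposables of $\gR$. Everything we shall say is invariant under weak equivalence, so we may replace $\gR$ by a degreewise projective algebra. As usual for Quillen homology, the derived indecomposables are then obtained by taking indecomposables of the free resolution $[q] \mapsto E^{q+1}\gR$. That is,
\[H^{E_k}_{n,d}(\gR)=H_{n,d}(V), \qquad V=\mathrm{diag}\big([q] \mapsto E^q\gR\big),\]
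where the face map $d_0$ is given by the augmentation $\epsilon \colon E \to \mathrm{id}$, which kills the summands with $r \geq 2$ and collapses $\cC(1)$ to a point.

\begin{theorem}[{\cite[Theorem 18.3]{GKRW}}]\label{thm:ek}
Let $\gR$ be a non-unital $E_k$-algebra with $k \geq 2$. Assume that $H_{*,0}(\overline{\gR})=\bk[\sigma]$ with $\sigma$ of rank $1$, and that $H^{E_k}_{n,d}(\gR)=0$ for $d<n-1$. Then
\[H_{n,d}(\overline{\gR}/\sigma)=0 \quad\text{for } 2d \leq n-1.\]
If $\sigma \cdot - \colon H_{1,1}(\gR) \to H_{2,1}(\gR)$ is onto, then these groups vanish for $3d \leq 2n-1$, and also $H^{E_k}_{2,1}(\gR)=0$.
\end{theorem}

For the proof we shrink $\cC$ to the suboperad which has $\cC(1)=\{\mathrm{id}\}$ and is otherwise the same. This does not change $\gR'$. It changes $V$ only by a weak equivalence, because the original $\cC(1)$ is contractible and, the $\fS_r$-actions being free, both monads preserve degreewise projective objects and weak equivalences between them. Now $\epsilon$ is simply the projection to the summand $r=1$.

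\subsection{The bar construction on free algebras}
For a non-empty finite set $S$ let $M(S)=(0,\infty) \times \cC(S)$, viewed as a space of $S$-labelled cubes in a box $[0,t] \times [0,1]^{k-1}$ of variable length $t$. For an ordered partition $\pi=(S_1,\ldots,S_p)$ of $\{1,\ldots,r\}$ into non-empty blocks, let $M(\pi)=\prod_i M(S_i)$. The disjoint union $M_p(r)$ of these spaces, over partitions with $p$ blocks, is a free $\fS_r$-space. Juxtaposing the $i$th box with the next defines $d_i \colon M_p(r) \to M_{p-1}(r)$ for $0<i<p$. Let $X(r)$ be the total complex with columns $C_*(M_p(r))$ for $p \geq 1$ and horizontal differential $\sum_{i=1}^{p-1}(-1)^i d_i$.

The next lemma is a connectivity form of Segal's delooping of configuration spaces \cite{Segal}, cf.\ \cite[Theorem 13.8]{GKRW}. Sorting points by their first coordinate goes back to Fox--Neuwirth \cite{FN}.

\begin{lemma}\label{lem:conf}
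We have $H_d(X(r))=0$ for $d<r$.
\end{lemma}

\begin{proof}
We may assume $k<\infty$, as the remaining case is a filtered colimit of these. Let $F=\Conf_r(\bR^k)$ be the ordered configuration space. Let $U(\pi) \subset F$ be the open set on which, for all $i<j$, each point labelled by $S_i$ has smaller first coordinate than each point labelled by $S_j$.

Juxtaposing all the boxes and taking the centres of the cubes gives a map $M(\pi) \to U(\pi)$, which is a homotopy equivalence. Indeed, by translating the blocks in the first coordinate we see that the inclusion $U(\pi) \subset \prod_i \Conf_{S_i}(\bR^k)$ is an equivalence, and that the composite is homotopic to the product of the usual equivalences between spaces of cubes and of their centres \cite[Theorem 4.8]{May}. Under these maps the $d_i$ correspond to inclusions of open sets. So $X(r)$ is quasi-isomorphic to the total complex whose $p$th column is $\bigoplus_\pi C_*(U(\pi))$, summed over partitions with $p$ blocks.

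Column $1$ is $C_*(F)$. Now consider the open sets $U(S,S^c)$, for proper non-empty $S \subset \{1,\ldots,r\}$, and let $U$ be their union. Two of them are disjoint unless their indexing sets are nested, and the intersection along the chain $S_1 \subset S_1 \cup S_2 \subset \cdots \subset S_1 \cup \cdots \cup S_{p-1}$ is $U(S_1,\ldots,S_p)$. The columns $p \geq 2$ therefore form the Mayer--Vietoris double complex of this cover of $U$, and
\[H_d(X(r)) \cong H_{d-1}(F,U;\bk).\]
The complement $F \setminus U$ consists of the configurations whose first coordinates all agree. It is the intersection of the open set $F \subset \bR^{kr}$ with a linear subspace of codimension $r-1$, so by the Thom isomorphism $H_{d-1}(F,U;\bk)=0$ for $d-1<r-1$.
\end{proof}

For any $W$, expanding the tensor power gives
\[(E(W)')^{\otimes p} \cong \bigoplus_{r \geq 1} M_p(r) \otimes_{\fS_r} W^{\otimes r},\]
compatibly with the $d_i$. This defines a natural splitting by \emph{arity},
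\[B(E(W)')=\bigoplus_{r \geq 1} B_r(W), \qquad\text{with}\quad B_r(W) \simeq X(r) \otimes_{\fS_r} N(W^{\otimes r}).\]
The equivalence is the Eilenberg--Zilber map, which is a natural chain homotopy equivalence on each column and so passes to $\fS_r$-orbits. Since $X(r)$ is a non-negatively graded complex of free $\bk[\fS_r]$-modules, by Lemma \ref{lem:conf} it is chain homotopy equivalent to a complex of projective modules in degrees $\geq r$. Thus for all $n$ and $c$,
\begin{equation}\label{eq:arity}
H_{n,d}(W^{\otimes r})=0 \text{ for } d<c \quad\Longrightarrow\quad H_{n,d}(B_r(W))=0 \text{ for } d<c+r.
\end{equation}

\subsection{Transferring the vanishing line}

\begin{proposition}\label{prop:transfer}
If $H^{E_k}_{n,d}(\gR)=0$ for $d<n-1$, then $H_{n,d}(B(\gR'))=0$ for $d<n$, and there are surjections $H_{n,n}(B(\gR')) \to H^{E_k}_{n,n-1}(\gR)$.
\end{proposition}

\begin{proof}
Let $Y$ be the total complex of the simplicial chain complex
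\[[q] \longmapsto B((E^{q+1}\gR)')=\bigoplus_{r \geq 1} B_r(E^q\gR).\]
On underlying modules the resolution $E^{\bullet+1}\gR \to \gR$ has an extra degeneracy, and each column of $B((-)')$ is a functor of the underlying module. Hence $Y \to B(\gR')$ is a quasi-isomorphism.

All face maps other than $d_0$ preserve the arity $r$. The map $d_0$ is induced by operadic composition, and as $\cC(0)=\varnothing$ it does not lower arity. As $\cC(1)=\{\mathrm{id}\}$, its arity-preserving component is $B_r(\epsilon)$. So the summands of arity at least $r$ form a subcomplex $Y^r$, with $Y^1=Y$, and $Y^r/Y^{r+1}$ is the total complex obtained by applying $B_r$ to the simplicial object defining $V$. The Eilenberg--Zilber theorem for bisimplicial modules gives
\[Y^r/Y^{r+1} \simeq B_r(V).\]

The module $V$ is degreewise projective and $H_{n,d}(V)=0$ for $d<n-1$, so $H_{n,d}(V^{\otimes r})=0$ for $d<n-r$. By \eqref{eq:arity} we get $H_{n,d}(Y^r/Y^{r+1})=0$ for $d<n$. Also, \eqref{eq:arity} with $c=0$ and $W=E^q\gR$ shows that $Y^r$ has no homology below degree $r$. By downward induction on $r$, starting from $r=d+1$, we find that
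\[H_{n,d}(Y^r)=0 \quad\text{for } d<n \text{ and all } r \geq 1.\]
The case $r=1$ is the first claim. The case $r=2$ shows that $H_{n,n}(Y) \to H_{n,n}(B_1(V))$ is onto. This is the second claim, as $B_1(V)$ consists of $N((0,\infty) \otimes V)$ in column $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ek}]
Let $A=N(\overline{\gR})$. Hypothesis (i) of Theorem \ref{thm:assoc} is assumed, (ii) follows from Proposition \ref{prop:transfer} and \eqref{eq:bar}, and (iii) holds because $\cC(2)$ is path-connected for $k \geq 2$. That theorem gives both vanishing ranges. Under the surjectivity hypothesis it also gives $H_{2,2}(B(\gR'))=0$, so $H^{E_k}_{2,1}(\gR)=0$ by Proposition \ref{prop:transfer}.
\end{proof}

\end{document}
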